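\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uW}{\underline{W}}
\newcommand{\oX}{\overline{X}}

\title{Same-Set Hitting in Correlated Product Spaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be a distribution over $\Omega^\ell$ with equal marginals, and let
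$\uX^{(1)},\ldots,\uX^{(\ell)}$ be the rows of a matrix whose $n$ columns are
independent samples from $\cP$. H\k{a}z\l{}a, Holenstein and Mossel proved that
if every constant tuple has positive probability and the correlation
$\rho(\cP)$ is less than one, then every $f:\Omega^n\to[0,1]$ of mean $\mu>0$
satisfies
\[
\EE\Big[\prod_{j=1}^\ell f(\uX^{(j)})\Big]\ge c(\mu)>0 ,
\]
with $c(\mu)$ independent of $n$.

We give a short, self-contained proof that uses neither the invariance principle
nor Gaussian space. We erase at most one entry from each column, which makes the
rows conditionally independent, and apply Taylor's formula to a monomial in the
resulting martingales. The proof also improves $1/c(\mu)$ from triply to singly
exponential in a power of $1/\mu$.
\end{abstract}

\section{Introduction}

\subsection{Setup and same-set hitting}

Let $\Omega$ be a finite set, let $\ell\ge2$, and let $\cP$ be a distribution
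over $\Omega^\ell$ whose marginals all equal $\pi$. Form an $\ell\times n$
matrix by drawing its columns independently from $\cP$, and call its rows
$\uX^{(1)},\ldots,\uX^{(\ell)}$. We refer to the columns as \emph{coordinates}
and to the rows as \emph{steps}.

\begin{definition}[\cite{HHM18}]
The distribution $\cP$ is \emph{same-set hitting} if for each $\mu>0$ there is a
$\delta>0$ such that $\EE[\prod_{j} f(\uX^{(j)})]\ge\delta$ for all $n$ and all
$f:\Omega^n\to[0,1]$ of mean at least $\mu$ under $\pi^n$.
\end{definition}

We take $\Omega$ to be the support of $\pi$. The case $n=1$ then shows that a
necessary condition is
\[
\alpha(\cP):=\min_{x\in\Omega}\cP(x,\ldots,x)>0 .
\]

\subsection{Basic example}\label{sec:example}

A useful example from \cite{HHM18} is the uniform distribution on
$\{00,11,22,01,12,20\}$. It never happens that the first step lies in
$\{\underline{x}:x_1=1\}$ and the second in $\{\underline{x}:x_1=0\}$. So there
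is no lower bound for two different dense sets, in contrast to distributions of
full support, where reverse hypercontractivity provides one \cite{MOS13}.
Nevertheless, this distribution is same-set hitting.

\subsection{Our results}

The main theorem of H\k{a}z\l{}a, Holenstein and Mossel
\cite[Theorem 3.2]{HHM18} says that $\cP$ is same-set hitting if $\alpha(\cP)>0$
and $\rho(\cP)<1$, where $\rho(\cP)$ is the maximal correlation between one step
and all the others (Definition~\ref{def:rho}). For $\mu\le0.99$ their bound is
$1/\exp(\exp(\exp(\mu^{-D})))$, with $D$ depending only on $\alpha(\cP)$,
$\rho(\cP)$ and $\ell$.

We prove this theorem with the bound $1/\exp(\mu^{-D})$, where $D$ depends on
the same parameters (Theorem~\ref{thm:main}). The proof needs only orthonormal
expansions, Taylor's formula, and the inequalities of H\"older and Minkowski.
The theorems of \cite{HHM18} on two steps and on functions with small Fourier
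coefficients follow with little extra work.

\subsection{Other related work}

The proof in \cite{HHM18} has three parts. One increment argument makes the
function resilient to restrictions. A second one, which takes maxima of
restrictions, produces $\ell$ functions with low influences. The third and
longest part is a version of Mossel's low-influence theorem \cite{Mos10}. It
requires smoothing, degree truncation, mollification, the invariance principle
\cite{MOO10}, and a reverse H\"older inequality in Gaussian space
\cite{CDP15,Led14}.

Mossel \cite{Mos17} found a decision-tree argument that can replace the second
part. It still relies on the low-influence theorem and, as noted in
\cite{HHM18}, it gives roughly the same bound.

For $\ell=3$, the correlation hypothesis was recently weakened by Bhangale,
Khot, Liu and Minzer \cite{BKLM26} and then removed by Costa \cite{Cos26}. These
works use much heavier tools: an arithmetic regularity lemma in the first case,
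and the density Hales--Jewett theorem and triangle removal in the second.

\subsection{Proof ideas and their sources}

Fixing a coordinate to the same value in all steps is the idea of \cite{HHM18}.
We measure the progress of such restrictions by noise stability, as in the
regularity lemma written up by Jones \cite{Jon16} following O'Donnell, Servedio,
Tan and Wan. We need only one branch of the decision tree in that lemma.

Replacing invariance by a coordinate-by-coordinate Taylor expansion, with cubic
errors bounded through hypercontractivity, is the method of De, Mossel and
Neeman \cite{DMN13} for two functions. We apply it to a product of powers, the
function that underlies the Gaussian inequality in \cite{CDP15,Led14}. Eldan,
Wigderson and Wu \cite{EWW22} also combine a martingale with hypercontractivity,
in their case for random restrictions of the Boolean cube.

Alekseev and Filmus \cite{AF25}, building on \cite{CFMMS22}, make the rows
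independent by leaving at most one entry of each column free. Their free entry
is distributed according to the whole marginal, which the support in
Section~\ref{sec:example} does not allow. Ours keeps its conditional
distribution, as in the double samples of \cite{HHM18}. The point of our proof
is that $\rho(\cP)<1$ already makes this erasure hypercontractive. It therefore
smooths every function by a fixed amount, while leaving the expected product
exactly unchanged.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the
theorems. The main theorem is sketched in Section~\ref{sec:sketch} and proved in
Section~\ref{sec:main}. Sections~\ref{sec:two} and~\ref{sec:fourier} deduce the
other two theorems.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

As in \cite{HHM18}, $i\in[n]$ denotes a coordinate and $j\in[\ell]$ a step. The
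matrix has entries $X_i^{(j)}$ and columns $\oX_i$. When discussing one column
we drop the index $i$, and we write $\oX^{\setminus j}$ for the column without
its $j$-th entry.

We write $\|Z\|_q:=\EE[|Z|^q]^{1/q}$, and $\EE_x$ for the average over
$x\sim\pi$. For $g:\Omega^n\to\bbR$, the symbol $\EE[g]$ is the mean under
$\pi^n$, and $g_{i\to x}$ is the function of $n-1$ coordinates obtained by
fixing coordinate $i$ to $x$. A function of zero coordinates is a constant.

\subsection{Correlation}

\begin{definition}\label{def:rho}
The \emph{correlation} $\rho(\cP)$ is the least $\rho\ge0$ such that
\[
|\Cov[U,G]|\le\rho\sqrt{\Var[U]\Var[G]}
\]
whenever $j\in[\ell]$, $U$ is a real function of $X^{(j)}$, and $G$ is a real
function of $\oX^{\setminus j}$.
\end{definition}

We use one consequence. If $\rho(\cP)\le\rho$, and $U,G$ are as above with
$\EE[U]=0$, then
\begin{equation}\label{eq:gap}
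\EE[(U+G)^2]\ge(1-\rho^2)\EE[U^2].
\end{equation}
Indeed, if $s$ and $t$ are the standard deviations of $U$ and $G$, then
$\Var[U+G]\ge s^2-2\rho st+t^2\ge(1-\rho^2)s^2$.

\subsection{Stability and influence}

Let $\phi_0=1,\phi_1,\ldots,\phi_{|\Omega|-1}$ be an orthonormal basis of
$L^2(\Omega,\pi)$. Every $g:\Omega^n\to\bbR$ has a Fourier expansion
$g(\underline{x})=\sum_\sigma\hat g(\sigma)\prod_i\phi_{\sigma_i}(x_i)$. Let
$|\sigma|$ be the number of nonzero entries of $\sigma$.

\begin{definition}
For a fixed $\theta\in(0,1)$, the \emph{noise stability} and the \emph{noisy
influences} of $g$ are
\[
\Stab(g):=\sum_\sigma\theta^{|\sigma|}\hat g(\sigma)^2,
\qquad
\Inf^\theta_i(g):=\sum_{\sigma:\,\sigma_i\ne0}\theta^{|\sigma|}\hat g(\sigma)^2 .
\]
\end{definition}

By Parseval's identity, $\EE[g]^2\le\Stab(g)\le\EE[g^2]$. For each $i$ we also
have
\begin{align}
\EE_x\Stab(g_{i\to x})&=\Stab(g)+(1/\theta-1)\Inf^\theta_i(g),\label{eq:increment}\\
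\Stab(g)&=\theta\EE_x\Stab(g_{i\to x})+(1-\theta)\Stab(\EE_x g_{i\to x}).\label{eq:recursion}
\end{align}
To check these, write $g=\sum_b\phi_b(x_i)g_b$, where the $g_b$ are functions of
the other coordinates and $g_0=\EE_xg_{i\to x}$. Put $A:=\Stab(g_0)$ and
$B:=\sum_{b>0}\Stab(g_b)$. Then $\Stab(g)=A+\theta B$ and
$\Inf^\theta_i(g)=\theta B$ by definition, while $\EE_x\Stab(g_{i\to x})=A+B$ by
orthonormality.

\section{Our Results}\label{sec:results}

The next three statements imply Theorems 3.1, 3.2 and 3.3 of \cite{HHM18},
respectively. The second is the main one.

\subsection{The case of $\ell=2$}

\begin{theorem}\label{thm:two}
Let $\cP$ be a distribution over $\Omega^2$ with equal marginals and
$\alpha(\cP)>0$. There is a constant $C>0$, depending only on $\alpha(\cP)$,
such that every $f:\Omega^n\to[0,1]$ of mean $\mu>0$ satisfies
$\EE[f(\uX^{(1)})f(\uX^{(2)})]\ge\exp(-C\mu^{-C})$.
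\end{theorem}

\subsection{The general case}

\begin{theorem}\label{thm:main}
For all $\alpha>0$, $\rho\in[0,1)$ and $\ell\ge2$ there are $C,D>0$ with the
following property. Let $\cP$ be a distribution over $\Omega^\ell$ with equal
marginals, $\alpha(\cP)\ge\alpha$ and $\rho(\cP)\le\rho$. Then, for every $n$
and every $f:\Omega^n\to[0,1]$ of mean $\mu>0$,
\[
\EE\Big[\prod_{j=1}^\ell f(\uX^{(j)})\Big]\ge\exp(-C\mu^{-C}).
\]
If $\mu\le0.99$, the right-hand side is at least $\exp(-\mu^{-D})$.
\end{theorem}

\subsection{Different functions with small Fourier coefficients}

\begin{theorem}\label{thm:fourier}
Let $\cP$ be any distribution over $\Omega^\ell$ with $\rho(\cP)\le\rho<1$, and
let $\mu^{(1)},\ldots,\mu^{(\ell)}\in(0,1]$. There are $k\in\mathbb{N}$ and
$\gamma>0$, independent of $n$, with the following property. If the functions
$f^{(j)}:\Omega^n\to[0,1]$ satisfy $\EE[f^{(j)}(\uX^{(j)})]=\mu^{(j)}$ and
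$|\hat f^{(j)}(\sigma)|\le\gamma$ for $0<|\sigma|\le k$, then
\[
\EE\Big[\prod_{j=1}^\ell f^{(j)}(\uX^{(j)})\Big]
\ge\frac12\prod_{j=1}^\ell\Big(\frac{\mu^{(j)}}2\Big)^{p},
\qquad p:=\Big\lceil\frac{\ell(\ell+1)}{1-\rho^2}\Big\rceil .
\]
Here $f^{(j)}$ is expanded with respect to the $j$-th marginal of $\cP$.
\end{theorem}

\subsection{Assumptions of the theorems}\label{sec:assumptions}

No part of our proof compares the distributions of two different columns. Thus
Theorem~\ref{thm:main} holds, with the same constants, if column $i$ has its own
alphabet $\Omega_i$ and its own distribution $\cP_i$ satisfying the hypotheses.
One only attaches the index $i$ to $\Omega$, $\cP$, $\pi$ and the basis
$(\phi_b)$.

\section{Proof Sketch}\label{sec:sketch}

\paragraph{Step 1: increasing the stability.}
If a coordinate has large noisy influence, fixing it suitably increases
$\Stab(f)$. This can happen only a bounded number of times, and each time it
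costs a factor $\alpha$. The stability starts at $\mu^2$ or more and never
exceeds the mean, so the mean stays at least $\mu^2$.

\paragraph{Step 2: erasing entries.}
We erase at most one entry, chosen at random, from each column. Given the
remaining entries the rows are independent, so each factor $f(\uX^{(j)})$ can be
replaced by its conditional expectation. In the basic example, an erased entry
is uniform over two values. This much uncertainty is enough to bound an $L^q$
norm of a conditional expectation, for some $q>2$, in terms of noise stability.

\paragraph{Step 3: revealing the columns.}
Revealing the partly erased columns one by one gives a martingale for each row.
For large $p$, the product of their $p$-th powers does not decrease in
expectation, up to errors of third order. By the $L^q$ bound, small noisy
influences make the total error small.

\section{Proof for General $\ell$ and $\rho(\cP)<1$}\label{sec:main}

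Assume the hypotheses of Theorem~\ref{thm:main}. In particular,
$\pi(x)\ge\alpha$ for all $x\in\Omega$. Set
\[
\kappa:=\frac{1-\rho^2}{\ell+1},\qquad
\theta:=1-\frac\kappa2,\qquad
p:=\Big\lceil\frac\ell\kappa\Big\rceil,
\]
and choose $q\in(2,3]$ so that
\begin{equation}\label{eq:q}
(q-1)(1-\kappa)^{2/q}\alpha^{2/q-1}\le\theta .
\end{equation}
This is possible because the left-hand side tends to $1-\kappa<\theta$ as
$q\to2$. All four constants depend only on $\alpha$, $\rho$ and $\ell$.

\subsection{Reduction to small noisy influences}

\begin{lemma}\label{lem:restrict}
Let $f:\Omega^n\to[0,1]$ have mean $\mu$, and let $\tau>0$. By fixing at most
$2/(\kappa\tau)$ coordinates of $f$, one can obtain a function $g$ with
$\EE[g]\ge\mu^2$ and $\Inf^\theta_i(g)\le\tau$ for all $i$.
\end{lemma}

\begin{proof}
Start with $g=f$. While some $\Inf^\theta_i(g)$ exceeds $\tau$, replace $g$ by
the restriction $g_{i\to x}$ of largest stability. By \eqref{eq:increment}, the
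stability grows by at least $(1/\theta-1)\tau\ge\kappa\tau/2$. It always lies in
$[0,1]$, so there are at most $2/(\kappa\tau)$ rounds. At the end,
$\EE[g]\ge\EE[g^2]\ge\Stab(g)\ge\Stab(f)\ge\mu^2$.
\end{proof}

\subsection{Erasing entries}\label{sec:erase}

Let $J_1,\ldots,J_n$ be uniform in $\{0,1,\ldots,\ell\}$, independent of each
other and of the matrix. Put
\[
W_i:=\big(J_i,\oX_i^{\setminus J_i}\big),\qquad \uW:=(W_1,\ldots,W_n),
\]
where $J_i=0$ means that the whole column is kept.

The pairs $(\oX_i,W_i)$ are independent, so the columns remain independent given
$\uW$. Moreover, given $\uW$, row $j$ is determined by the columns with $J_i=j$.
These sets of columns are disjoint. Hence the rows are conditionally
independent, and for all functions $f^{(1)},\ldots,f^{(\ell)}$,
\begin{equation}\label{eq:factor}
\EE\Big[\prod_{j=1}^\ell f^{(j)}(\uX^{(j)})\Big]
=\EE\Big[\prod_{j=1}^\ell\EE\big[f^{(j)}(\uX^{(j)})\mid\uW\big]\Big].
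\end{equation}

We need two estimates for a single column.

\begin{lemma}\label{lem:column}
For $j\in[\ell]$, let $U_j$ be a mean-zero function of $X^{(j)}$, and let
$V_j:=\EE[U_j\mid W]$. Then
\begin{enumerate}
\item[(a)] $\EE[V_j^2]\le(1-\kappa)\EE[U_j^2]$ for each $j$;
\item[(b)] $p\,\EE\big[(\sum_jV_j)^2\big]\ge\sum_j\EE[V_j^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each value of $J$ has probability $1/(\ell+1)$, and conditioning on it does not
change the distribution of $\oX$. On the event $J=j$, the variable $V_j$ is a
function of $\oX^{\setminus j}$. So \eqref{eq:gap} gives
\[
\EE[U_j^2]-\EE[V_j^2]=\EE[(U_j-V_j)^2]\ge\kappa\EE[U_j^2],
\]
which is (a). On the event $J=0$, the sum $V_1+\dots+V_\ell$ equals
$U_1+\dots+U_\ell$, which is $U_j$ plus a function of $\oX^{\setminus j}$. So
\eqref{eq:gap} gives
\[
\EE[(V_1+\dots+V_\ell)^2]\ge\kappa\EE[U_j^2]\ge\kappa\EE[V_j^2]
\]
for each $j$. Summing over $j$ and using $p\ge\ell/\kappa$ yields (b).
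\end{proof}

\subsection{Hypercontractivity of erasure}

\begin{lemma}\label{lem:hyper}
Let $g:\Omega^n\to\bbR$, $j\in[\ell]$, and $h:=\EE[g(\uX^{(j)})\mid\uW]$. Then
$\|h\|_q^2\le\Stab(g)$.
\end{lemma}

\begin{proof}
We start with a known inequality (see \cite{RX16} for a general form). For a
constant $a$ and a mean-zero variable $V$ taking finitely many values,
\begin{equation}\label{eq:smooth}
\|a+V\|_q^2\le a^2+(q-1)\|V\|_q^2 .
\end{equation}
This is clear if $a=0$. Otherwise $N(t):=\EE[|a+tV|^q]$ is positive and twice
continuously differentiable, with $N'(0)=0$. H\"older's inequality gives
$N''\le q(q-1)N^{1-2/q}\|V\|_q^2$. Since $2/q\le1$, we get
$(N^{2/q})''\le\frac2qN^{2/q-1}N''\le2(q-1)\|V\|_q^2$, and integrating twice
proves \eqref{eq:smooth}.

Now let $n=1$. Write $g(X^{(j)})=a+U$ with $\EE[U]=0$, and put $s:=\|U\|_2$ and
$V:=\EE[U\mid W]$. Since $\pi(x)\ge\alpha$, we have $|U|\le s/\sqrt\alpha$ and
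hence $|V|\le s/\sqrt\alpha$. By Lemma~\ref{lem:column}(a),
$\EE[|V|^q]\le(1-\kappa)\alpha^{1-q/2}s^q$. Then \eqref{eq:smooth} and
\eqref{eq:q} give
\begin{equation}\label{eq:base}
\|h\|_q^2\le a^2+\theta s^2=\theta\EE[g^2]+(1-\theta)\EE[g]^2=\Stab(g).
\end{equation}

For $n>1$ we use induction. Let
\[
h_x:=\EE\big[g(X_1^{(j)},\ldots,X_{n-1}^{(j)},x)\mid W_1,\ldots,W_{n-1}\big],
\]
so that $h=\sum_x\Pr[X_n^{(j)}=x\mid W_n]\,h_x$. Fix $W_1,\ldots,W_{n-1}$ and
apply \eqref{eq:base} to the function $x\mapsto h_x$. This gives
\[
\EE\big[|h|^q\mid W_1,\ldots,W_{n-1}\big]
\le\big(\theta\EE_x[h_x^2]+(1-\theta)(\EE_xh_x)^2\big)^{q/2}.
\]
Take expectations and raise to the power $2/q$. By the triangle inequality in
$L^{q/2}$ and the induction hypothesis,
\begin{align*}
\|h\|_q^2&\le\theta\EE_x\|h_x\|_q^2+(1-\theta)\|\EE_xh_x\|_q^2\\
&\le\theta\EE_x\Stab(g_{n\to x})+(1-\theta)\Stab(\EE_xg_{n\to x}).
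\end{align*}
The last expression is $\Stab(g)$, by \eqref{eq:recursion}.
\end{proof}

\subsection{Hitting with small noisy influences}\label{sec:martingale}

\begin{lemma}\label{lem:count}
Let $f^{(1)},\ldots,f^{(\ell)}:\Omega^n\to[0,1]$ have means
$\mu^{(1)},\ldots,\mu^{(\ell)}$, and suppose that
$\Inf^\theta_i(f^{(j)})\le\tau$ for all $i$ and $j$. Then
\[
\EE\Big[\prod_{j=1}^\ell f^{(j)}(\uX^{(j)})\Big]
\ge\prod_{j=1}^\ell(\mu^{(j)})^p-(p\ell)^3\tau^{q/2-1}.
\]
\end{lemma}

\begin{proof}
Define a martingale $M_0,\ldots,M_n$ in $[0,1]^\ell$, its increments, and a
monomial by
\[
M_i^{(j)}:=\EE\big[f^{(j)}(\uX^{(j)})\mid W_1,\ldots,W_i\big],\qquad
\Delta_i:=M_i-M_{i-1},\qquad
\Phi(m):=\prod_{j=1}^\ell m_j^{p}.
\]
We have $\Phi(M_0)=\prod_j(\mu^{(j)})^p$. By \eqref{eq:factor}, the expectation
in the lemma equals $\EE[\prod_jM_n^{(j)}]$, which is at least $\EE[\Phi(M_n)]$.

Let $d_i^{(j)}$ be the sum of those Fourier terms of $f^{(j)}$ whose index
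$\sigma$ has its last nonzero entry in position $i$. Averaging $f^{(j)}$ over
the coordinates after $i$ gives $\mu^{(j)}+d_1^{(j)}+\dots+d_i^{(j)}$. By
independence of the columns, it follows that
\begin{equation}\label{eq:difference}
\Delta_i^{(j)}=\EE\big[d_i^{(j)}(\uX^{(j)})\mid\uW\big].
\end{equation}

We claim that for each $i$,
\begin{equation}\label{eq:step}
\EE[\Phi(M_i)]\ge\EE[\Phi(M_{i-1})]
-p^3\ell^2\sum_{j=1}^\ell\EE\big[|\Delta_i^{(j)}|^q\big].
\end{equation}
We prove this conditionally on $W_1,\ldots,W_{i-1}$, so that $m:=M_{i-1}$ is
fixed. If $\Phi(m)=0$ there is nothing to prove. Otherwise put
$V_j:=\Delta_i^{(j)}/m_j$. By \eqref{eq:difference},
$V_j=\EE[u_j(X_i^{(j)})\mid W_i]$, where
\[
u_j(x):=\frac1{m_j}\EE\big[d_i^{(j)}(X_1^{(j)},\ldots,X_{i-1}^{(j)},x)
\mid W_1,\ldots,W_{i-1}\big].
\]
The function $u_j$ has mean zero, because $d_i^{(j)}$ averages to zero over
coordinate $i$. So Lemma~\ref{lem:column} applies to $V_1,\ldots,V_\ell$.
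Taylor's formula reads
\[
\Phi(m+\Delta_i)=\Phi(m)\Big(1+p\sum_jV_j
+\frac p2\Big(p\Big(\sum_jV_j\Big)^2-\sum_jV_j^2\Big)\Big)+R .
\]
The linear term has mean zero, and the quadratic term has nonnegative mean by
Lemma~\ref{lem:column}(b). All third-order partial derivatives of $\Phi$ are
bounded by $p^3$ on $[0,1]^\ell$. Since $|\Delta_i^{(j)}|\le1$ and $q\le3$,
\[
|R|\le\frac{p^3}6\Big(\sum_j|\Delta_i^{(j)}|\Big)^3
\le p^3\ell^2\sum_j|\Delta_i^{(j)}|^q .
\]
This proves \eqref{eq:step}.

It remains to add up the errors. We have
$\Stab(d_i^{(j)})\le\Inf^\theta_i(f^{(j)})\le\tau$, so \eqref{eq:difference} and
Lemma~\ref{lem:hyper} give
\begin{equation}\label{eq:error}
\EE\big[|\Delta_i^{(j)}|^q\big]\le\Stab(d_i^{(j)})^{q/2}
\le\tau^{q/2-1}\Stab(d_i^{(j)}).
\end{equation}
Since $\sum_i\Stab(d_i^{(j)})\le\Stab(f^{(j)})\le1$, summing \eqref{eq:step}
over $i$ yields $\EE[\Phi(M_n)]\ge\Phi(M_0)-(p\ell)^3\tau^{q/2-1}$.
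\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\tau$ by $(p\ell)^3\tau^{q/2-1}=\mu^{2p\ell}/2$. Let $g$ be given by
Lemma~\ref{lem:restrict}, and let $k\le2/(\kappa\tau)$ be the number of fixed
coordinates. With probability at least $\alpha^k$, all $\ell$ rows take the
fixed values in these coordinates. This event is independent of the other
columns, and on it $f$ agrees with $g$ in every row. Applying
Lemma~\ref{lem:count} to $\ell$ copies of $g$ on the other columns, we get
\[
\EE\Big[\prod_{j=1}^\ell f(\uX^{(j)})\Big]
\ge\alpha^k\Big(\mu^{2p\ell}-\frac{\mu^{2p\ell}}2\Big)
\ge\frac12\,\alpha^{2/(\kappa\tau)}\mu^{2p\ell}.
\]
Since $1/\tau$ is a constant times $\mu^{-4p\ell/(q-2)}$, this is at least
$\exp(-C\mu^{-C})$ for some $C=C(\alpha,\rho,\ell)\ge1$. Finally, choose $D$
with $0.99^{-(D-C)}\ge C$. Then $C\mu^{-C}\le\mu^{-D}$ for all $\mu\le0.99$.
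\end{proof}

\section{Proof for Two Steps}\label{sec:two}

We deduce Theorem~\ref{thm:two} by a variant of the decomposition into cycles
from \cite[Section 6]{HHM18}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\alpha:=\alpha(\cP)$, so that $|\Omega|\le1/\alpha$. The case $|\Omega|=1$
is trivial, so assume $\alpha\le1/2$. Write $\cD_\nu$ for the law of $(X,X)$
with $X\sim\nu$. Then $\cP=\alpha\cD_\pi+(1-\alpha)\cQ$, where $\cQ$ is a
distribution with both marginals $\pi$.

View $\cQ$ as edge weights on a directed graph with loops. Each vertex has equal
incoming and outgoing weight, so there is a directed cycle of positive edges.
Subtracting its least weight from all of its edges preserves the balance and
removes an edge. Repeating this gives a convex combination
$\cQ=\sum_Zw_Z\cQ_Z$, where $\cQ_Z$ is uniform on the edges of a cycle $Z$. Let
$\pi_Z$ be uniform on the vertices of $Z$. Taking marginals gives
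$\pi=\sum_Zw_Z\pi_Z$, and therefore
\[
\cP=\sum_Zw_Z\cP_Z,\qquad \cP_Z:=\alpha\cD_{\pi_Z}+(1-\alpha)\cQ_Z .
\]

Consider $\cP_Z$ over the alphabet formed by the $s\le1/\alpha$ vertices of $Z$.
It has equal marginals and $\alpha(\cP_Z)\ge\alpha/s\ge\alpha^2$. If $s=1$, its
correlation is zero. If $s\ge2$, its transition matrix is diagonalized by the
characters of $\mathbb{Z}_s$, and so
\[
\rho(\cP_Z)^2=\max_{\zeta^s=1,\ \zeta\ne1}|\alpha+(1-\alpha)\zeta|^2
=\max_{\zeta^s=1,\ \zeta\ne1}\big(1-\alpha(1-\alpha)|1-\zeta|^2\big)
\le1-8\alpha^3,
\]
where we used $|1-\zeta|\ge4/s\ge4\alpha$.

Sample each column by first choosing $Z$ with probability $w_Z$ and then drawing
from $\cP_Z$. With probability at least $\mu/2$ over the $n$ cycles, the
conditional mean of $f(\uX^{(1)})$ is at least $\mu/2$. For each such choice of
cycles, apply Theorem~\ref{thm:main} in the form given in
Section~\ref{sec:assumptions}. We obtain the lower bound
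$\frac\mu2\exp(-C(\mu/2)^{-C})$ with $C$ depending only on $\alpha$. Enlarging
$C$ gives the theorem.
\end{proof}

\section{Small Fourier Coefficients}\label{sec:fourier}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Let $\alpha$ now be the least positive probability in any marginal of $\cP$, and
define $\kappa,\theta,p,q$ as in Section~\ref{sec:main}.
Sections~\ref{sec:erase}--\ref{sec:martingale} use only this lower bound and
$\rho(\cP)\le\rho$. They therefore apply here, with each row analyzed under its
own marginal. Put $\delta:=\prod_j(\mu^{(j)}/2)^p$, define $\tau$ by
$(p\ell)^3\tau^{q/2-1}=\delta/2$, and set
\[
k:=\Big\lceil\frac{2\ell}{\kappa\tau}\Big\rceil,\qquad
\gamma:=\frac{\alpha^{2k}}2\min_j\mu^{(j)} .
\]

For every integer $t\ge0$ we have $t\theta^t\le1/(1-\theta)=2/\kappa$, so
$\sum_i\Inf^\theta_i(f^{(j)})\le2/\kappa$. Hence the number $r$ of coordinates
at which some $f^{(j)}$ has noisy influence above $\tau$ is at most $k$. Reorder
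the coordinates so that these come first.

In the notation of Lemma~\ref{lem:count}, the function
$d_1^{(j)}+\dots+d_r^{(j)}$ has at most $\alpha^{-r}$ Fourier terms, each
bounded by $\gamma\alpha^{-r/2}$ in absolute value. By \eqref{eq:difference} we
get $M_r^{(j)}\ge\mu^{(j)}/2$, and thus $\Phi(M_r)\ge\delta$. Inequality
\eqref{eq:step} needs no assumption on influences, and \eqref{eq:error} holds
for $i>r$. Summing over $i>r$ gives
$\EE[\prod_jf^{(j)}(\uX^{(j)})]\ge\EE[\Phi(M_n)]\ge\delta-\delta/2$.
\end{proof}

\end{document}
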